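\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\cs}{_{\mathrm c}}
\newcommand{\Ra}{\Rightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
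\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}

\title{Acyclic cubics, comparison isomorphisms, and independence of $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Dobben de Bruyn proved that compactly supported Betti numbers in characteristic $p$ are independent of $\ell$ if and only if homological equivalence is. We extend this equivalence in both directions. It suffices that every smooth affine cubic hypersurface over $\F_p$ which is $\Q_\ell$-acyclic for one $\ell$ be acyclic for all $\ell$. Conversely, this weak statement forces all $\ell$-adic cohomology theories to become isomorphic after an extension of coefficients. It therefore implies independence of $\ell$ of ordinary Betti numbers, rationality and independence of $\ell$ of the characteristic polynomial of Frobenius in each degree, and compatibility of Weil--Deligne representations over local fields. We do not prove that the equivalent statements hold.
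\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$, and let $\ell$ range over the other primes. The $\ell$-adic Betti numbers of a complex variety agree because every $\ell$-adic theory comes from singular cohomology by extension of scalars. In characteristic $p$ no such explanation is available, and the equality of the Betti numbers is an old problem \cite[p.~28]{Katz}, \cite[3.5]{Ill}.

\begin{question}
Suppose that Betti numbers in characteristic $p$ are independent of $\ell$. Must the cohomology theories themselves be isomorphic? On how small a class of varieties can this be tested?
\end{question}

Independence is known for smooth proper varieties \cite{Weil}, and in degrees $0,1,2d-1,2d$ for varieties of dimension $d$ \cite[\S9]{Man}. In general there are bounds uniform in $\ell$ \cite{Cis}. Van Dobben de Bruyn \cite[Theorem~1]{vDdB} showed that over $\bar\F_p$ it is equivalent to ask for independence of $\ell$ of homological equivalence, of ranks of correspondences, of the numbers $\dim H^i\cs(X,\Q_\ell)$ for all separated $X$ of finite type, or of these numbers for smooth quasi-projective $X$. He points out that his methods leave aside the ordinary cohomology of singular open varieties.

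We strengthen his theorem in three respects:
\begin{itemize}
\item the hypothesis is reduced to a vanishing statement for cubic hypersurfaces over $\F_p$;
\item the conclusion is raised from an equality of dimensions to a functorial isomorphism, which also covers ordinary cohomology;
\item the equivalence is extended to characteristic polynomials, including their rationality.
\end{itemize}
A scheme is \emph{$\Q_\ell$-acyclic} if it has the geometric $\Q_\ell$-cohomology of a point.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p$. The following are equivalent.
\begin{enumerate}
\item[(1)] For smooth projective $X$ over $k$, the kernel of $\cl\colon\CH^*_\Q(X)\to H^*(X,\Q_\ell)$ is independent of $\ell$.
\item[(2a)] For separated $X$ of finite type over $k$, each $\dim H^i\cs(X,\Q_\ell)$ is independent of $\ell$.
\item[(2b)] For separated $X$ of finite type over $k$, each $\dim H^i(X,\Q_\ell)$ is independent of $\ell$.
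\item[(3a)] A smooth affine cubic hypersurface over $\F_p$ that is $\Q_\ell$-acyclic for one $\ell$ is $\Q_\ell$-acyclic for every $\ell$.
\item[(3b)] The sum of the Betti numbers of a (possibly singular) projective cubic hypersurface over $\F_p$ is independent of $\ell$.
\item[(3c)] For smooth projective $X$ over $k$ and any $\ell,\ell'$, the graded algebras $H^*(X,\Q_\ell)$ and $H^*(X,\Q_{\ell'})$ become isomorphic over some field containing $\Q_\ell$ and $\Q_{\ell'}$.
\item[(4)] There are a field $\Omega$ and embeddings $\Q_\ell\to\Omega$ such that the functors $H^*(-,\Q_\ell)\otimes_{\Q_\ell}\Omega$ on geometric motives over $k$ are all isomorphic as tensor triangulated functors.
\item[(5)] For separated $X$ of finite type over a finite field of characteristic $p$, the characteristic polynomial of Frobenius on each $H^i\cs(X_{\bar\F_p},\Q_\ell)$ and each $H^i(X_{\bar\F_p},\Q_\ell)$ lies in $\Q[t]$ and is independent of $\ell$.
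\end{enumerate}
\end{thm}

The equivalence of (1) and (2a) over $\bar\F_p$ is the theorem of \cite{vDdB}. The isomorphisms in (4) respect pullbacks, cup products, cycle classes and long exact sequences. Statements (3a) and (3b) are classical for quadrics, so three is the lowest degree in which there is anything to prove. Apart from (5), the theorem holds for each pair of primes separately, and over $\bar\F_p$ it also applies to rigid cohomology; see Theorem~\ref{pair}.

Condition (3a) enters through the following unconditional construction.

\begin{thm}\label{test}
Let $X$ be a quasi-projective scheme over a field $k_0$, and let $a,b\geq0$ and $m\geq1$ be integers. There is a smooth affine cubic hypersurface $Y$ over $k_0$ with the following property, for every prime $\ell$ invertible in $k_0$. If
\[
\dim H\cs^{\mathrm{even}}(X_{\bar k_0},\Q_\ell)\leq a\qquad\text{and}\qquad\dim H\cs^{\mathrm{odd}}(X_{\bar k_0},\Q_\ell)\leq b,
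\]
then $Y$ is $\Q_\ell$-acyclic. Otherwise the sum of the $\ell$-adic Betti numbers of $Y$ exceeds $m$.
\end{thm}

Thus any failure of independence would produce cubics that are acyclic for one prime and have arbitrarily large cohomology for another. In the opposite direction, the conditions of Theorem~\ref{main} imply that the Frobenius semisimplified Weil--Deligne representations of any variety over a local field of residue characteristic $p$ are compatible in each degree (Corollary~\ref{local}). For alternating sums of traces, compatibility is known unconditionally; see \cite{Sai}.

We stress that we do not prove independence of $\ell$ itself.\footnote{The preprint \cite{Sun} announces the Tate conjecture, which would imply (1). We could not verify the passage from the $\ell$-completed suspension functor to the uncompleted one in its Proposition~3.12, and we do not use it.}

The idea behind Theorem~\ref{test} is that a bound on the dimension of a super vector space amounts to the vanishing of a Schur functor \cite{DelT}. We realise Schur functors geometrically, using varieties equipped with a function and the kernel of Laumon's homogeneous Fourier transform \cite{Lau}. The classical Cayley trick then produces a cubic, which we make smooth by adding Broughton's polynomial $t+st^2$ \cite{Bro}. Related hypersurface models of suspensions appear in \cite{ADO}. To get back to (1), we detect the vanishing of a cycle class by the total Betti number of the complement of two graphs of maps to a Grassmannian.

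The step from (1) to the Betti numbers of all motives combines the exterior power argument of \cite[\S5]{vDdB} with Bondarko's weight structures \cite{Bon}, and will not surprise experts. The closest precedents for (4) are O'Sullivan's theorem that faithful tensor functors to super vector spaces become isomorphic over a suitable field \cite{OS}, and the comparison of Weil cohomologies of smooth projective varieties in \cite[\S6.6]{BVK}. We need mixed motives and the $\Z$-grading, and give a direct proof. It uses a flatness argument familiar from tensor triangular geometry \cite{Bal}, and a lemma analogous to Ayoub's connectivity theorem \cite{Ay}. Rationality then follows from Chebotarev's theorem.

\subsection*{Outline of the paper}
Section~\ref{s:mot} reviews motives, and Section~\ref{s:pot} develops the geometric constructions. Section~\ref{s:ind} states the theorem for a pair of cohomology theories and reduces it to the implications proved in Sections~\ref{s:dim}--\ref{s:cyc}. Section~\ref{s:char} treats characteristic polynomials and finishes the proof of Theorem~\ref{main}.

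\subsection*{Notation and conventions}
Schemes over a field are separated and of finite type. Coefficient fields have characteristic $0$. We identify $D^b(K)$ with the category of finite-dimensional graded $K$-vector spaces, with the Koszul sign rule. Motives have rational coefficients, and essentially small categories are treated as small.

\section{Motives and realisations}\label{s:mot}

Write $\D(S)$ for the category of constructible Beilinson motives over $S$ \cite[\S\S14--16]{CD19}. For schemes of finite type over a field or over the integers of a local field, these categories carry the six operations and Verdier duality. They are continuous: objects and morphisms over a filtered limit of affine schemes descend to a finite stage. For a field $k$, the category $\D(k)$ is rigid. If $k$ is perfect, it is Voevodsky's category of geometric motives, and it contains the Chow motives as a full subcategory.

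For $a\colon X\to\Spec k$, set $h(X)=a_*\one$ and $h\cs(X)=a_!\one$. We use the localisation triangles, the K\"unneth formula for $h\cs$, Poincar\'e duality, and invariance under universal homeomorphisms. Passing to a torsor under a vector bundle changes $h\cs$ only by a twist and an even shift. Every quasi-projective scheme has such a torsor with affine total space \cite[Lemme~1.5]{Jou}. Finally, if $\pi$ is the quotient map of an affine scheme by a finite group $G$, then $\one\cong(\pi_*\one)^G$, as one checks on geometric points using proper base change.

\begin{Def}
A \emph{realisation} over an algebraically closed field $k$ is a $\Q$-linear tensor triangulated functor $H\colon\D(k)\to D^b(K)$ such that $H(\one(1))$ lies in degree $0$. We write $H^*(X)=H(h(X))$ and $H^*\cs(X)=H(h\cs(X))$, and denote their total dimensions by $b(X)$ and $b\cs(X)$. Objects defined over a subfield are first pulled back to $k$. We call $X$ \emph{$H$-acyclic} if $K\to H^*(X)$ is an isomorphism.

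A realisation over $\bar\F_p$ is \emph{pure} if, for every smooth projective $X$ over a finite field and every $i$, the Frobenius endomorphism has the same characteristic polynomial on $H^i(X)$ as on $H^i(X_{\bar\F_p},\Q_\ell)$.
\end{Def}

For smooth projective $X$ we have $\CH^d_\Q(X)=\Hom(\one,h(X)(d)[2d])$. After choosing a basis of $H(\one(1))$, we get a ring homomorphism $\cl\colon\CH^*_\Q(X)\to H^*(X)$ compatible with pullback and pushforward.

\begin{Ex}
The $\ell$-adic realisation $H_\ell$ comes from functors $\D(S)\to D^b_c(S,\Q_\ell)$ commuting with the six operations \cite[Theorem~7.2.24]{CD16}. It is pure by \cite{Weil}. Every mixed Weil theory gives a realisation \cite{CD12}. Rigid cohomology is an example, and it is pure by \cite[Theorem~1]{KM}.
\end{Ex}

\begin{Rmk}
Over $\F_q$, the Frobenius endomorphisms of smooth schemes commute with finite correspondences. Indeed, for an integral correspondence the two composites have the same irreducible support and the same degree over the source. Using Voevodsky's construction and dualising, we obtain a natural endomorphism $F$ of the identity of $\D(\F_q)$. It commutes with shifts and tensor products, and is pullback by Frobenius on $h(X)$ for smooth $X$. If $P$ is a Chow motive and $H$ is pure, the eigenvalues of $F$ on $H^w(P)$ are $q$-Weil numbers of weight $w$.
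\end{Rmk}

The Chow motives form the heart of a bounded weight structure on $\D(\F_q)$ \cite{Bon,Heb}. Thus $\Hom(P,Q[n])=0$ for Chow motives $P,Q$ and $n>0$, and every $M$ has a tower of distinguished triangles
\begin{equation}\label{tower}
M^{\geq s+1}\to M^{\geq s}\to P^s[-s]
\end{equation}
in which the $P^s$ are Chow motives, $M^{\geq s}=0$ for $s\gg0$, and $M^{\geq s}=M$ for $s\ll0$. The boundary maps give morphisms $d^s\colon P^s\to P^{s+1}$.

\begin{Lemma}\label{weights}
Let $H$ be pure and $M\in\D(\F_q)$. Then $H^i(M)=\bigoplus_wH^i(M)_w$, where the eigenvalues of $F$ on $H^i(M)_w$ are Weil numbers of weight $w$. Moreover,
\[
\dim H^{s+w}(M)_w=\dim H^w(P^s)-\rk H^w(d^s)-\rk H^w(d^{s-1}),
\]
and the image of $H(M^{\geq s})\to H(M)$ is $\bigoplus_{i-w\geq s}H^i(M)_w$.
\end{Lemma}

\begin{proof}
The tower gives an $F$-equivariant spectral sequence $E_1^{s,w}=H^w(P^s)\Ra H^{s+w}(M)$. Row $w$ has weight $w$, so the differentials vanish from $E_2$ on. The graded pieces of $H^i(M)$ are therefore the $E_2^{s,i-s}$, and they have distinct weights.
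\end{proof}

\section{Potentials and simplicial complexes}\label{s:pot}

Here $k_0$ is any field. A nonempty scheme always has nonzero compactly supported $\ell$-adic cohomology. The following variant of $h\cs$ has the advantage that it can vanish.

\begin{Def}
Let $j\colon\Gm\to\A^1$ be the inclusion. For $a\colon Z\to\Spec k_0$ and a function $c\colon Z\to\A^1$, which we call a \emph{potential}, set
\[
\Phi(Z,c)=a_!\,c^*j_*\one\in\D(k_0).
\]
\end{Def}

A closed subscheme and its complement give a localisation triangle for $\Phi$. We have $\Phi(\Spec k_0,1)=\one$ and $\Phi(W\times Z,c\circ\mathrm{pr}_2)=h\cs(W)\otimes\Phi(Z,c)$. If a finite group $G$ acts on an affine scheme $Z$ and fixes $c$, the projection formula gives $\Phi(Z/G,c)=\Phi(Z,c)^G$.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $g\colon\A^N\to\A^1$ is smooth and $Y=g^{-1}(0)$, then $\Phi(\A^N,g)^\vee(-N)[-2N]$ is the fibre of $\one\to h(Y)$.
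\item[(ii)] If $(Z,c)\cong(W\times\A^1,\mathrm{pr}_2)$, then $\Phi(Z,c)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u$ be the inclusion of $\A^N\setminus Y$. Smooth base change gives $g^*j_*\one=u_*\one$, whose Verdier dual is $u_!\one(N)[2N]$. Since $a_*u_!\one$ is the fibre of $h(\A^N)\to h(Y)$, this proves (i). Taking for $g$ the identity of $\A^1$ gives $\Phi(\A^1,\mathrm{id})=0$, and (ii) follows.
\end{proof}

\begin{Prop}\label{cayley}
For every affine $Z$ with a potential $c$, there is a smooth affine cubic hypersurface $Y$ such that the fibre of $\one\to h(Y)$ is $\Phi(Z,c)^\vee$, up to twist and shift.
\end{Prop}

\begin{proof}
Embed $Z$ in an affine space so that $c$ is the coordinate $x_1$. After adding a coordinate for each monomial of bounded degree, we may assume that $Z\subseteq\A^n$ is cut out by polynomials $q_1,\dots,q_r$ of degree at most $2$. On $\A^N$ with coordinates $x,t,y,s$, put
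\[
g=x_1+\sum_{i=1}^ry_iq_i(x)+t+st^2 .
\]
The derivatives $\partial_sg=t^2$ and $\partial_tg=1+2st$ have no common zero, so $g$ is smooth in every characteristic.

The closed subset $\{q_1=\dots=q_r=t=0\}$ is $Z\times\A^{r+1}$, and $g$ restricts to $c$ there. Stratify its complement according to the first of $q_1,\dots,q_r,t^2$ that is nonzero. On each stratum, $g$ can replace the corresponding variable $y_i$ or $s$ as a coordinate, so $\Phi$ vanishes by Lemma~\ref{basic}(ii). Hence $\Phi(\A^N,g)=\Phi(Z,c)(-r-1)[-2r-2]$. Take $Y=g^{-1}(0)$ and apply Lemma~\ref{basic}(i).
\end{proof}

\begin{Prop}\label{simplicial}
Let a finite group $G$ act on a finite simplicial complex $\Delta$ with vertex set $V$. Let $T\subseteq\A^V$ be the union of the coordinate subspaces $\A^\sigma$ for $\sigma\in\Delta$, with potential $c=1+\sum_vx_v$. For every realisation $H$ there are $G$-equivariant isomorphisms
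\[
H^i(\Phi(T,c))\cong\tilde H^{i-1}(\Delta,K).
\]
\end{Prop}

\begin{proof}
We count $\varnothing$ as a simplex. The scheme $T$ is stratified by the tori $O_\sigma=\Gm^\sigma$. Put $L_\sigma=H(\Phi(O_\sigma,c))$, so that $L_\varnothing=K$. If $\sigma=\tau\sqcup\{v\}$, then $O_\tau\cup O_\sigma=O_\tau\times\A^1$, and $c$ is a coordinate on the second factor. By Lemma~\ref{basic}(ii), the boundary map $\delta_v\colon L_\tau\to L_\sigma$ is an isomorphism of degree $1$. So $L_\sigma$ is a line in degree $|\sigma|$.

The spectral sequence of the filtration by dimension therefore reduces to a single complex, with terms $\bigoplus_{|\sigma|=i}L_\sigma$. By naturality of boundary maps, its differential has components $\delta_v$, and its other components are zero. As its square is zero, the $\delta_v$ anticommute. Now send the cochain dual to the oriented simplex $(v_1,\dots,v_i)$ to $\delta_{v_1}\cdots\delta_{v_i}(1)$. This is an isomorphism from the augmented cochain complex of $\Delta$, shifted by one. It is equivariant because $\gamma\delta_v=\delta_{\gamma v}\gamma$ for $\gamma\in G$.
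\end{proof}

\begin{Lemma}\label{moore}
Let $V_\lambda$ be an irreducible rational representation of $G=\mathfrak S_n$, and let $m\geq1$. There is a finite simplicial complex $\Delta$ with an action of $G$ such that $\tilde H^*(\Delta,\Q)$ is a sum of at least $m$ copies of $V_\lambda$.
\end{Lemma}

\begin{proof}
Let $e\in\Q[G]$ be the central idempotent of $V_\lambda$, so that $n!(1-e)\in\Z[G]$. Let $W$ be a wedge of triangulated $2$-spheres permuted simply transitively by $G$. Represent $n!(1-e)\in\Z[G]=\pi_2(W)$ by a simplicial map $\varphi$ from a triangulated sphere. Attach to $W$ the simplicial mapping cones of all the translates $\gamma\varphi$. The result has reduced rational cohomology $e\Q[G]$ in degrees $2$ and $3$, and none elsewhere. Take a wedge of $m$ copies at the fixed base point.
\end{proof}

\section{Independence of the realisation}\label{s:ind}

Let $H$ and $H'$ be realisations over $k$, with coefficients $K$ and $K'$. Primes denote quantities computed with $H'$. A \emph{comparison isomorphism} is an isomorphism of tensor triangulated functors $H\otimes_K\Omega\cong H'\otimes_{K'}\Omega$, for some field $\Omega$ containing $K$ and $K'$.

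\begin{Thm}\label{pair}
Suppose either that $k=\bar\F_p$ and $H,H'$ are pure, or that $k$ is any algebraically closed field of characteristic $p$ and $H=H_\ell$, $H'=H_{\ell'}$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\ker\cl=\ker\cl'$ for all smooth projective $X$.
\item[(2a)] $\dim H^i\cs(X)=\dim H'^i\cs(X)$ for all $X$ and $i$.
\item[(2b)] $\dim H^i(X)=\dim H'^i(X)$ for all $X$ and $i$.
\item[(2c)] $\dim H^i(M)=\dim H'^i(M)$ for all $M\in\D(k)$ and all $i$.
\item[(3a)] The same smooth affine cubic hypersurfaces over $\F_p$ are acyclic for $H$ and for $H'$.
\item[(3b)] $b(P)=b'(P)$ for all projective cubic hypersurfaces $P$ over $\F_p$.
\item[(3c)] For every smooth projective $X$, the graded algebras $H^*(X)$ and $H'^*(X)$ become isomorphic over some common extension of $K$ and $K'$.
\item[(3d)] $b\cs(X)=b'\cs(X)$ for all quasi-projective $X$.
\item[(4)] There is a comparison isomorphism.
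\end{enumerate}
\end{Thm}

Clearly (4) implies all the other statements. Each of (2a), (2b), (2c) and (3d) implies (3a) and (3b), because a nonempty smooth $Y$ is acyclic exactly when $b(Y)=b\cs(Y)=1$. For $k=\bar\F_p$ it therefore remains to prove
\[
\big[\text{(3a) or (3b)}\big]\Ra\text{(3d)},\qquad
\big[\text{(3c) or (3d)}\big]\Ra\text{(1)},\qquad
\text{(1)}\Ra\text{(2c)}\Ra\text{(4)}.
\]
These are Corollary~\ref{cubtot}, Propositions~\ref{ring} and~\ref{graph}, Proposition~\ref{dim}, and Theorem~\ref{comp}.

In the $\ell$-adic case, each statement over $k$ implies the same statement over $\bar\F_p$, since \'etale cohomology is invariant under extensions of algebraically closed fields. Proposition~\ref{ext} shows that (4) over $\bar\F_p$ implies (4) over $k$, which completes the reduction.

\section{Cycle classes and dimensions}\label{s:dim}

In this section $H$ and $H'$ are pure realisations over $\bar\F_p$. By continuity, any motive $M$ may be assumed to come from some $\F_q$. Weil numbers of different weights are not conjugate over $\Q$. As in \cite{KM}, the Chinese remainder theorem therefore gives polynomials $\pi_w\in\Q[t]$, depending on $M$, such that $\pi_w(F)$ is the projector onto the weight $w$ part of both $H(M)$ and $H'(M)$.

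\begin{Prop}\label{dim}
Condition \textup{(1)} implies \textup{(2c)}.
\end{Prop}

\begin{proof}
Morphisms of Chow motives are cycles. So (1) says that $H$ and $H'$ kill the same morphisms of Chow motives. Let $g\colon P\to Q$ be such a morphism over $\F_q$, and put $g_w=g\circ\pi_w(F)$. As in \cite[\S5]{vDdB}, for even $w$ we have $\rk H^w(g)\geq r$ if and only if $H(\bigwedge^rg_w)\neq0$. For odd $w$ the same holds with $S^r$ in place of $\bigwedge^r$. Hence $\rk H^w(g)=\rk H'^w(g)$. Apply this to the maps $d^s$ and to the identities of the $P^s$, and use Lemma~\ref{weights}.
\end{proof}

The next lemma does not assume (1). It will let us keep track of the grading.

\begin{Lemma}\label{filtration}
For $M\in\D(\bar\F_p)$ and $n\in\Z$, there is a morphism $u\colon N\to M$ such that $H(u)$ has image $H^{\geq n}(M)$ and $H'(u)$ has image $H'^{\geq n}(M)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{weights}, the composite of $M^{\geq n-w}\to M$ with $\pi_w(F)$ has image $\bigoplus_{i\geq n}H^i(M)_w$, and likewise for $H'$. Take the sum of these composites over the finitely many weights that occur.
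\end{proof}

\section{Dimensions and comparison isomorphisms}\label{s:comp}

\begin{Thm}\label{comp}
For pure realisations over $\bar\F_p$, condition \textup{(2c)} implies \textup{(4)}.
\end{Thm}

\begin{proof}
We first build a ring of formal matrix coefficients. Let $R_i$ be the quotient of
\[
\bigoplus_MH^i(M)\otimes_\Q H'^i(M)^\vee
\]
by the relations
\begin{equation}\label{rel}
[N,H(f)x,\phi]=[M,x,\phi\circ H'(f)]\qquad(f\colon M\to N).
\end{equation}
Here $[M,x,\phi]$ denotes the class of $x\otimes\phi$, and the dual is taken over $K'$. On $R=\bigoplus_iR_i$ define
\[
[M,x,\phi]\cdot[N,y,\psi]=[M\otimes N,x\otimes y,\phi\otimes\psi].
\]
For factors in $R_i$ and $R_j$, the functional $\phi\otimes\psi$ is $x'\otimes y'\mapsto\phi(x')\psi(y')$ on $H'^i(M)\otimes H'^j(N)$, and zero on the other K\"unneth summands. The product respects \eqref{rel} and is associative. It is commutative because the symmetry of $M\otimes N$ contributes the sign $(-1)^{ij}$ twice. The elements $[\one,a,b]$ make $R$ a $K\otimes_\Q K'$-algebra, with unit $[\one,1,1]$.

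We claim that $R\neq0$. Let $I$ be the category of pairs $(M,x)$ with $x\in H^0(M)$. It is cofiltered. Two objects are dominated by their direct sum. Two morphisms $f,g$ out of $(M,x)$ with the same target are equalised by the fibre of $f-g$, to which $x$ lifts by exactness. Form the filtered colimit
\[
C=\varinjlim_{(M,x)\in I^{\mathrm{op}}}H'^0(M)^\vee,
\]
and send $[M,x,\phi]$ to the class of $\phi$ at the index $(M,x)$. This respects \eqref{rel} and is additive in $\phi$. It is additive in $x$ as well: at the index $(M\oplus M,(x,y))$, the classes attached to $x$, $y$ and $x+y$ are $(\phi,0)$, $(0,\phi)$ and $(\phi,\phi)$. So we have a map $R_0\to C$.

If $[\one,1,1]=0$, its image in $C$ vanishes. Then there is a morphism $f\colon M\to\one$ with $H(f)\neq0$ and $H'(f)=0$. But
\[
\dim H(\operatorname{cone}f)=\dim H(M)+1-2\rk H(f),
\]
and the same formula holds for $H'$. This contradicts (2c), and proves the claim.

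Let $\Omega$ be the quotient of $R$ by a maximal ideal. Define graded $\Omega$-linear maps
\[
\theta_M\colon H(M)\otimes_K\Omega\to H'(M)\otimes_{K'}\Omega,\qquad\phi(\theta_Mx)=[M,x,\phi].
\]
They are natural by \eqref{rel}, and $\theta_\one=1$. To see that they are multiplicative, take $x\in H^i(M)$ and $y\in H^j(N)$. Evaluate $\theta(x\otimes y)$ and $\theta x\otimes\theta y$ on $\phi\otimes\psi$, where $\phi\in H'^{i'}(M)^\vee$, $\psi\in H'^{j'}(N)^\vee$ and $i'+j'=i+j$. If $i'=i$, the values agree by the definition of the product. If $i'<i$, Lemma~\ref{filtration} gives $u$ with $x=H(u)x_0$ and $\phi\circ H'(u)=0$. Relation \eqref{rel} for $u\otimes\mathrm{id}_N$ then shows that $[M\otimes N,x\otimes y,\phi\otimes\psi]=0$, so both values vanish. If $i'>i$, then $j'<j$, and we argue with $N$ instead.

A morphism of tensor functors on a rigid category is invertible \cite[Proposition~1.13]{DM}, so $\theta$ is an isomorphism. On the canonical generators for $\one[-1]$ it acts by some $c\in\Omega^\times$. Multiply $\theta$ by $c^{-i}$ in degree $i$. It remains a tensor isomorphism, and now commutes with shifts because $M[-1]\cong M\otimes\one[-1]$.
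\end{proof}

\begin{Prop}\label{ext}
If $H_\ell$ and $H_{\ell'}$ admit a comparison isomorphism over $\bar\F_p$, they admit one over every algebraically closed field $k$ of characteristic $p$.
\end{Prop}

\begin{proof}
Let $\Omega$ be the coefficient field of the given isomorphism. Regard the entries of graded matrices $\theta_M$, for $M\in\D(k)$, as unknowns. Naturality and compatibility with the unit, tensor products and shifts form a system of polynomial equations over $\Omega$. By rigidity, a solution in an extension field is a comparison isomorphism. Such a solution exists unless the equations generate the unit ideal, so it is enough to solve every finite subsystem.

A finite subsystem involves finitely many objects and morphisms. By continuity they descend to $S=\Spec A$, for a finitely generated $\bar\F_p$-subalgebra $A\subseteq k$, together with the relevant identifications of tensor products and shifts. Shrink $S$ so that the $\ell$-adic and $\ell'$-adic cohomology sheaves of these objects are lisse, and choose a closed point $s$. Specialisation identifies their stalks at $\Spec k$ with their stalks at $s$, compatibly with morphisms, tensor products and shifts. The comparison isomorphism for the fibres at $s$ therefore solves the subsystem.
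\end{proof}

\section{Cubics and total dimensions}\label{s:cub}

\begin{proof}[Proof of Theorem~\ref{test}]
The proof works for all realisations $H$ over algebraically closed extensions of $k_0$. By Jouanolou's lemma we may assume that $X$ is affine. Let $\lambda$ be the rectangular partition of $n=(a+1)(b+1)$ with $a+1$ rows and $b+1$ columns. Choose $\Delta$ as in Lemma~\ref{moore}, and let $(T,c)$ be as in Proposition~\ref{simplicial}. The potential $c$ descends to the affine scheme
\[
Z=(X^n\times T)/\mathfrak S_n,
\]
and
\[
H(\Phi(Z,c))\cong\big(H^*\cs(X)^{\otimes n}\otimes\tilde H^{*-1}(\Delta,K)\big)^{\mathfrak S_n}.
\]
This is a sum of at least $m$ shifted copies of the Schur functor $S_\lambda(H^*\cs(X))$.

For a super vector space $W$ of dimension $(a_0|b_0)$, one has $S_\lambda(W)=0$ if and only if the diagram of $\lambda$ contains the box in row $a_0+1$ and column $b_0+1$ \cite[Corollaire~1.9]{DelT}. For our $\lambda$, this means $a_0\leq a$ and $b_0\leq b$. The cubic $Y$ attached to $(Z,c)$ by Proposition~\ref{cayley} has $b(Y)=1+\dim H(\Phi(Z,c))$, so it has the required property.
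\end{proof}

\begin{Prop}\label{projective}
For every affine scheme $X$ over $\F_p$, there is a cubic hypersurface $P\subseteq\P^{N-1}$ over $\F_p$ such that $b(P)=2b\cs(X)+N$ for every realisation.
\end{Prop}

\begin{proof}
Embed $X$ in the hyperplane $x_1=1$ of $\A^n$, and consider the closed cone
\[
C_0=\{x_0=0\}\cup\{(u,ux):u\in\Gm,\ x\in X\}\subseteq\A^{n+1}.
\]
Since $x_0(x_0-x_1)=0$ on $C_0$, forgetting $x_0$ is a finite retraction onto $\{x_0=0\}$. The localisation triangle therefore splits, and $b\cs(C_0)=1+2b\cs(X)$.

The monomials of degree $p^e$ map $C_0$ by a universal homeomorphism onto a cone $C\subsetneq\A^m$. For large $e$, the set $C$ is cut out by the quadrics of the Veronese cone together with linear forms. Squaring the latter, we see that it is cut out by quadratic forms $q_1,\dots,q_r$. The map $H\cs^*(\A^m\setminus C)\to H^*\cs(\A^m)$ is surjective by Poincar\'e duality, so
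\[
b\cs(\A^m\setminus C)=1+b\cs(C)=2+2b\cs(X).
\]

Put $g=\sum y_iq_i(x)$ and $N=m+r$. Let $P\subseteq\P^{N-1}$ be the hypersurface $g=0$, with complement $V$. The open set $\{g\neq0\}\subseteq\A^N$ is a $\Gm$-torsor over $V$ whose Chern class is killed by $3$. Its total dimension is thus $2b\cs(V)$. Scaling $y$ identifies this open set with $\Gm\times\{g=1\}$, and $\{g=1\}$ is a torsor under a vector bundle over $\A^m\setminus C$. Hence $b\cs(V)=2+2b\cs(X)$.

Finally, $H^*(\P^{N-1})\to H^*(P)$ has rank $N-1$. The class of a point dies, since the point can be chosen in $V$. The $(N-2)$nd power of the hyperplane class survives, since it has positive degree on a smooth alteration of a component of $P$. So $b\cs(V)=N+b(P)-2(N-1)$, which gives the formula.
\end{proof}

\begin{Cor}\label{cubtot}
For $k=\bar\F_p$, each of \textup{(3a)} and \textup{(3b)} implies \textup{(3d)}.
\end{Cor}

\begin{proof}
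A quasi-projective $X$ has a model over some $\F_{p^e}$. Viewed over $\F_p$, this model becomes over $k$ a disjoint union of $e$ Frobenius twists of $X$. Each twist is universally homeomorphic to $X$, so $b\cs$ and $b\cs'$ are both multiplied by $e$. With Jouanolou's lemma, this reduces us to affine $X$ over $\F_p$.

Under (3b), apply Proposition~\ref{projective}. Under (3a), apply Theorem~\ref{test} with $(a|b)$ the dimension of $H^*\cs(X)$. The resulting cubic is $H$-acyclic, hence $H'$-acyclic, so $b'\cs(X)\leq b\cs(X)$. The reverse inequality follows by symmetry.
\end{proof}

\section{Total dimensions, rings, and cycle classes}\label{s:cyc}

To prove (1) it is enough to treat a class $\alpha\in\CH^d_\Q(X)$ with $X$ smooth, projective and connected. The case $d=0$ is trivial. Replacing $(X,\alpha)$ by $(X\times\P^1,\alpha\times\mathrm{pt})$, we may assume $d\geq2$. Fix an ample line bundle $\Oo(1)$.

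\begin{Lemma}\label{bundle}
There are an integer $\nu\geq1$ and a vector bundle $E$ of rank $r>\dim X+1$ with $\ch(E)=r+\nu\alpha$.
\end{Lemma}

\begin{proof}
The Chern character is an isomorphism $K_0(X)_\Q\to\CH^*_\Q(X)$, so $\nu\alpha=\ch(E_1)-\ch(E_2)$ for some $\nu$ and vector bundles $E_1,E_2$. For large $n$, embed $E_2$ as a subbundle of $\Oo(n)^{a}$, with quotient $E_3$. Choose a surjection $\Oo^{b}\to\Oo(n)^a$, with kernel $E_4$. Then $[E_2]+[E_3]+[E_4]=b$ in $K_0(X)$. Let $E$ be the sum of $E_1$, $E_3$, $E_4$ and a large trivial bundle.
\end{proof}

\begin{Prop}\label{graph}
There are a Grassmannian $\Gr$ and an open subset $U\subseteq X\times\Gr$ such that, for every realisation, $b\cs(U)\leq b(X\times\Gr)$, with equality if and only if $\cl(\alpha)=0$. In particular, \textup{(3d)} implies \textup{(1)}.
\end{Prop}

\begin{proof}
For large $n$, choose surjections $\Oo^{a_1}\to E(n)$ and $\Oo^{a_2}\to\Oo(n)^r$. Precompose them with the two projections from $\Oo^{a_1}\oplus\Oo^{a_2}$. This gives maps $f_1,f_2$ from $X$ to the Grassmannian $\Gr$ of rank $r$ quotients of $k^{a_1+a_2}$. At every point the first quotient kills the second summand and the second does not. The graphs of $f_1$ and $f_2$ are therefore disjoint. Let $U$ be the complement of their union.

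Restriction to the graphs is the map
\[
\rho\colon H^*(X)\otimes H^*(\Gr)\to H^*(X)^2,\qquad x\otimes y\mapsto(x\cdot f_1^*y,\ x\cdot f_2^*y),
\]
and the localisation sequence gives $b\cs(U)=b(X\times\Gr)+2b(X)-2\rk\rho$. The image of $\rho$ contains the diagonal, and equals it exactly when $f_1^*=f_2^*$.

The motive of $\Gr$ is a sum of Lefschetz motives. So $H^*(\Gr)$ is generated as an algebra by the components of the Chern character of the universal quotient. Hence $f_1^*=f_2^*$ if and only if $\ch(E(n))$ and $\ch(\Oo(n)^r)$ have the same class. Their difference is $\nu\alpha\cdot\ch(\Oo(n))$, and $\ch(\Oo(n))$ is invertible.
\end{proof}

\begin{Prop}\label{ring}
For pure realisations over $\bar\F_p$, condition \textup{(3c)} implies \textup{(1)}.
\end{Prop}

\begin{proof}
By symmetry it suffices to show that $\cl(\alpha)=0$ implies $\cl'(\alpha)=0$. By Newton's identities, the class of $\alpha$ vanishes exactly when the classes of all $c_i(E)$ with $i>0$ do. The cohomology of $\P(E)$ is free over that of $X$ on $1,\xi,\dots,\xi^{r-1}$, with relation $\sum(-1)^ic_i(E)\xi^{r-i}=0$.

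If $\cl(\alpha)=0$, then $\xi^r=0\neq\xi^{r-1}$ in $H^*(\P(E))$. By (3c), some $H'^2(\P(E))\otimes\Omega$ contains an element $z$ with $z^r=0\neq z^{r-1}$. By purity, $H'^0(X)=K'$ and $H'^*(X)$ lies in degrees $0$ to $2\dim X$. Thus $z=a\xi+y$ with $a\in\Omega$ and $y\in H'^2(X)\otimes\Omega$. Since $y^{r-1}=0$, we have $a\neq0$, and we may take $a=1$. Comparing $(\xi+y)^r=0$ with the defining relation gives
\[
\binom riy^i=(-1)^i\cl'(c_i(E))\qquad(1\leq i\leq r).
\]
As $d\geq2$, we have $c_1(E)=0$ in $\CH^1_\Q(X)$. So $y=0$, and all the $\cl'(c_i(E))$ vanish.
\end{proof}

This completes the proof of Theorem~\ref{pair}.

\section{Characteristic polynomials}\label{s:char}

Suppose that the conditions of Theorem~\ref{pair} hold for every pair of primes different from $p$. Fix $\ell_0$, and choose for each $\ell$ a comparison isomorphism between $H_{\ell_0}$ and $H_\ell$ over a field $\Omega_\ell$. Let $\Omega$ be a residue field of the tensor product of all the $\Omega_\ell$ over $\Q_{\ell_0}$. Then the functors $H_\ell\otimes\Omega$ are all isomorphic, which is statement (4) of Theorem~\ref{main}.

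\begin{Thm}\label{rational}
Assume statement \textup{(4)} of Theorem~\ref{main}. Let $f$ be an endomorphism of $M\in\D(k)$, and let $i\in\Z$. There is a matrix over $\Q$ that is conjugate to $H^i_\ell(f)$ for every $\ell$.
\end{Thm}

\begin{proof}
We first show that the eigenvalues of $H^i_\ell(f)$ are algebraic. Specialising as in Proposition~\ref{ext}, we may assume that $M$ and $f$ are defined over $\F_q$. In the tower \eqref{tower} we have $\Hom(M^{\geq s+1},P^s[-s])=0$. By induction on $s$, the endomorphism $f$ extends to all the triangles. Its eigenvalues are thus among those of certain endomorphisms of the Chow motives $P^s$. These are algebraic, because a correspondence on a smooth projective variety over $\bar\F_p$ has rational characteristic polynomial in each degree \cite[Theorem~2]{KM}.

The maps $H^i_\ell(f)$ are conjugate over $\Omega$, so they have the same invariant factors in $\Omega[t]$. The coefficients of these polynomials are algebraic, and they lie in the image of every $\Q_\ell$. They therefore generate a number field $E$ that embeds in $\Q_\ell$ for all $\ell\neq p$.

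Suppose $E\neq\Q$. By Jordan's theorem on transitive permutation groups, some element of the Galois group of its normal closure fixes no embedding of $E$. Chebotarev's theorem then gives infinitely many $\ell$ for which $E$ does not embed in $\Q_\ell$, a contradiction. So the invariant factors lie in $\Q[t]$, and the rational canonical form is the required matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Statements (1)--(4) are equivalent by Theorem~\ref{pair} and the opening paragraph of this section. Applying Theorem~\ref{rational} to the Frobenius endomorphisms of $h\cs(X)$ and $h(X)$ gives (5). Conversely, (5) gives (3a) on taking degrees.
\end{proof}

Let $L$ be a nonarchimedean local field with residue field $\F_q$ of characteristic $p$. Write $W_L$ for its Weil group and $I$ for the inertia group. An $\ell$-adic representation $V$ of $\operatorname{Gal}(\bar L/L)$ gives a Weil--Deligne representation $(r,N)$, with $N\colon V\to V(-1)$; see \cite[\S8]{DelC}.

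\begin{Cor}\label{local}
Assume the equivalent conditions of Theorem~\ref{main}. Let $X$ be an $L$-scheme, and let $V$ be $H^i(X_{\bar L},\Q_\ell)$ or $H^i\cs(X_{\bar L},\Q_\ell)$. For every $m\geq1$, the character of $r$ on $\ker N^m$ takes rational values and is independent of $\ell$. In particular, the Frobenius semisimplifications of these Weil--Deligne representations are compatible, and the local $L$-factor of $V$ is independent of $\ell$.
\end{Cor}

\begin{proof}
It suffices to compare two primes at a time. Call a polynomial \emph{good} if it is rational and the same for both. Let $M$ be $h(X)$ or $h\cs(X)$, and write $V^n$ for its cohomology in degree $n$.

Suppose first that $I$ acts unipotently on every $V^n$, for both primes. Let $\varpi$ be a uniformiser, and let $\mathcal K$ be the cone of $h(\Gm)\to h(\{1,\varpi\})$. Its realisation is the Kummer extension of $\Q_\ell(-1)$ by $\Q_\ell$. So $\mathcal K_m=S^{m-1}\mathcal K$ realises to a single Jordan block of size $m$ for $N$, with kernel $\Q_\ell$. Its dual is generated under $N$ by one Frobenius-invariant vector, subject only to $N^m=0$. Hence
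\[
H^0(I,V^n\otimes\mathcal K_m)\cong\ker(N^m|V^n),\qquad H^1(I,V^n\otimes\mathcal K_m)\cong\coker\big(N^m\colon V^n\to V^n(-m)\big).
\]
Let $\iota$ and $j$ be the inclusions of the closed and generic points of $\Spec\Oo_L$. The motive $M_m=\iota^*j_*(M\otimes\mathcal K_m)$ lies in $\D(\F_q)$, and there are Frobenius-equivariant exact sequences
\[
0\to\coker(N^m|V^{n-1})\to H^n_\ell(M_m)\to\ker(N^m|V^n)\to0 .
\]
The geometric Frobenius and the endomorphism $F$ agree on the cohomology of Chow motives, and both act on the spectral sequence of Lemma~\ref{weights}. So they have the same characteristic polynomial on $H^n_\ell(M_m)$, and it is good by Theorem~\ref{rational}.

We now show by induction on $n$ that Frobenius has good characteristic polynomial on $\ker(N^m|V^n)$ for all $m$. This is clear for $n<0$. If it holds for $n-1$, then it holds on $V^{n-1}$ itself, by taking $m$ large. It therefore holds on each $\coker(N^m|V^{n-1})$, and the exact sequence gives the claim for $n$.

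In general, Grothendieck's monodromy theorem gives an open subgroup $I'\subseteq I$, normal in $W_L$, that acts unipotently. Let $w\in W_L$ lift a positive power of geometric Frobenius. Then $I'w^\Z$ is the Weil group of a finite extension of $L$, for which $w$ is a geometric Frobenius. So $r(w)$ has good characteristic polynomial on $\ker N^m$.

For arbitrary $w$, choose a geometric Frobenius $\phi$. The traces of $r(w\phi^n)$ on $\ker N^m$ satisfy the linear recurrence given by the characteristic polynomial of $r(\phi)$. This polynomial is good and has nonzero constant term. The traces are rational and independent of the prime for $n\gg0$, hence also for $n=0$.

A Frobenius semisimple Weil--Deligne representation is a sum of tensor products of irreducible representations with Jordan blocks, so the characters of the $\ker N^m$ determine it. The local factor is computed on $V^I=(\ker N)^{r(I)}$, whose Frobenius traces are averages of values of the character of $\ker N$.
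\end{proof}

\end{document}
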